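\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large \textbf{R\'enyi relative divergences and holography to all orders}}\\
\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a holographic expression for the R\'enyi relative divergence $D_\gamma(\rho||\sigma)=\tr\rho^\gamma\sigma^{1-\gamma}$ between two Euclidean path integral states, to all orders in their sources and at non-integer $\gamma$. For general sources such an expression was known only at second order. We first write $D_\gamma$ exactly as a Euclidean path integral with two holomorphic Wilson lines inserted. This gives an explicit expansion of $\log D_\gamma$ in connected vacuum correlators. For bounded sources it also gives a cutoff independent domain of convergence for $D_\gamma$, and the optimal range of $\gamma$ in which $D_\gamma$ stays finite. Assuming the real time AdS/CFT dictionary and a bound on the growth of correlators, we then show that $\log D_\gamma$ at large $N$ is an on shell action built from the bulk symplectic potential. Its field equations are the bulk equations with $\p_t$ replaced by $\p_s+i\p_\tau$, where $s$ is modular time and $\tau$ is the Euclidean angle. We recover the known quadratic term and give the cubic term explicitly.
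\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Relative entropy is one of the most direct links between the states of a conformal field theory (CFT) and the dynamics of its gravity dual. For a ball shaped region, its second order term around the vacuum is the bulk canonical energy \cite{LVR}, a fact which has been used to obtain the Einstein equations at second order \cite{Faulkner}. The Ryu--Takayanagi formula \cite{RT} extends this relation to the nonlinear level \cite{JLMS,Positive}.

Much less is known about the R\'enyi relative divergence, or Petz quasi entropy \cite{Petz},
\be
D_\gamma(\rho||\sigma)=\tr\rho^\gamma\sigma^{1-\gamma}.
\ee
Ugajin \cite{Ugajin} expanded it around the vacuum using a resolvent, and wrote each term as an integral along the vacuum modular flow. The main result of that work is that the quadratic term of $D_{-\gamma}-D_\gamma$ is the bulk symplectic product of a linearized scalar field with its Euclidean rotation by $2\pi\gamma$. Two difficulties remained. The integration contours beyond second order exist only for $0<\gamma<1$. More seriously, $\rho^\gamma$ has no evident path integral even if $\rho$ has one, and a bulk formula for two generic states was left as an open problem.

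The bulk formulas available so far avoid this problem in different ways. May and Hijano \cite{MH} treat the $\alpha$-$z$ divergences at second order. Bao, Moosa and Shehzad \cite{BMS} go beyond second order for a refined sandwiched divergence at integer index, by writing it as the relative entropy of an auxiliary state (see \cite{KR} for recent representations of this type). The nonlinear calculations of \cite{Bernamonti,UgajinJT} use sources which are constant along the Euclidean circle, so that $\rho^\gamma$ is simply a shorter path integral. Coherent states of free fields can be treated exactly \cite{FS}. On the field theory side, the modular Hamiltonian and modular flow have been expanded to all orders in \cite{SU,LLR,BP}. The closest of these to our work is that of Balakrishnan and Parrikar \cite{BP}, who found a formal Lorentzian series for the real time modular flow of Euclidean path integral states.

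In this paper we solve the problem to all orders in perturbation theory for pairs of Euclidean path integral states, the standard class of states with classical bulk duals \cite{states}. The idea is to combine modular time $s$ and the Euclidean angle $\tau$ into a complex coordinate on a cylinder. On this cylinder the modular flow of the excited state obeys a Cauchy--Riemann equation whose coefficient is the source. We obtain three results.

\begin{enumerate}
\item If the sources vanish for $|\tau|<\theta$, then $D_\gamma$ has an exact path integral expression (\ref{eq:exact}) for
\be
-\f{\theta}{\pi}\le {\rm Re}\,\gamma\le 1+\f{\theta}{\pi}. \label{eq:window}
\ee
In this range $D_\gamma$ is bounded uniformly in the UV cutoff for bounded sources of any strength, and its perturbation series converges for sources below an explicit strength. The range cannot be enlarged.
\item Every order of $\log D_\gamma$ is linear in the connected vacuum correlators, with an explicit kernel. This is (\ref{eq:conn}).
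\item At large $N$ and to all orders in the sources, $\log D_\gamma$ is given by the on shell action (\ref{eq:bulk}). Both states may be excited, and the bulk interactions are arbitrary.
\end{enumerate}
The first two results are proved for arbitrary finite dimensional systems, with constants independent of the dimension. The third uses two assumptions on the holographic CFT, stated in section \ref{sec:bulksetup}.

Our tools come partly from twistor theory. The solution of the Cauchy--Riemann equation is the holomorphic Wilson line of \cite{MS,BS}, and our action resembles the twistor sigma models of \cite{AMS}. To our knowledge neither has been related to R\'enyi divergences before.

The plan is the following. Section \ref{sec:new} derives the exact expression and section \ref{sec:checks} compares it with known cases. Section \ref{sec:fold} rewrites each perturbative term as an ordinary folded time evolution. Section \ref{sec:cft} specializes to CFT, and section \ref{sec:holo} derives the bulk formula and evaluates it for a scalar field. The estimates are proved in the appendices.

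\section{New expansion formula using a Cauchy--Riemann equation}
\label{sec:new}

\subsection{Set up}

Let $\rho_0=e^{-2\pi K}$ be a normalized reference state and $\la\cdots\ra=\tr[\rho_0\cdots]$. Until section \ref{sec:cft} we impose a cutoff which makes the Hilbert space finite dimensional. A source is a piecewise continuous, $2\pi$ periodic operator $J(\tau)$ with
\be
J(-\tau)=J(\tau)^\dagger,\qquad J(\tau)=0\ \ {\rm for}\ |\tau|<\theta,\qquad \|J(\tau)\|\le M .
\ee
Here $0\le\theta<\pi$, so the second condition may be empty. The Euclidean evolution is defined by
\be
\p_\tau V(\tau,\tau')=-(K+J(\tau))V(\tau,\tau'),\qquad V(\tau',\tau')=1,
\ee
and we abbreviate $V(\tau)=V(\tau,0)$. The reflection condition gives $V(-\tau)^\dagger=V(\tau)^{-1}$. Hence the path integral around the full circle is positive definite,
\be
\hat\rho=V(2\pi)=V(\pi)^\dagger V(\pi)\equiv e^{-2\pi K_J},\qquad \rho=\hat\rho/Z,\qquad Z=\tr\hat\rho .
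\ee
We take two such states $\rho,\sigma$, with sources $J_\rho,J_\sigma$, and label all associated objects in the same way. It is enough to compute
\be
\hat D_\gamma=\tr\hat\rho^\gamma\hat\sigma^{1-\gamma}=Z_\rho^\gamma Z_\sigma^{1-\gamma}\,D_\gamma(\rho||\sigma),
\ee
since $Z_\rho$ and $Z_\sigma$ are ordinary partition functions.

\subsection{Modular flow as a holomorphic Wilson line}

Put $w=s+i\tau$, $d^2w=ds\,d\tau$ and $\cD=\p_s+i\p_\tau$, and consider
\be
H(w)=e^{isK}\,V(\tau)\,e^{-iwK_J}. \label{eq:H}
\ee
Since $V(\tau+2\pi)=V(\tau)e^{-2\pi K_J}$, this is a single valued function on the cylinder $w\sim w+2\pi i$. It is bounded, because $s$ enters only through unitary factors. The last factor is holomorphic in $w$, so $K_J$ drops out when we apply $\cD$:
\be
\cD H=-iA(w)H,\qquad A(w)=e^{isK}J(\tau)e^{-isK}. \label{eq:CR}
\ee
Note that $A(w)$ is evolved only in real time.

To invert $\cD$, write $[zw]=\sinh\f{z-w}{2}$ and define
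\be
g(z,w,z')=\f1{4\pi}\left(\coth\f{z-w}2-\coth\f{z'-w}2\right)=\f{[zz']}{4\pi[zw][wz']}. \label{eq:g}
\ee
This function decays like $e^{-|s|}$ and obeys $-\cD_w g=\delta^2(w-z)-\delta^2(w-z')$. If $F$ and $\cD F$ grow at most polynomially on the cylinder, integration by parts gives the Cauchy formula
\be
F(z)-F(z')=\int d^2w\;g(z,w,z')\,\cD F(w). \label{eq:cauchy}
\ee
Therefore $U(z,z')=H(z)H(z')^{-1}$ satisfies
\be
U(z,z')=1-i\int d^2w\;g(z,w,z')A(w)U(w,z'). \label{eq:inteq}
\ee
When we iterate this equation, the numerator of each new factor of $g$ cancels a denominator of the previous one. The result is
\begin{align}
U(z,z')&=1+\sum_{n\ge1}(-i)^n\int\prod_{k=1}^n d^2w_k\;\cK(z,w_1,\dots,w_n,z')\,A(w_1)\cdots A(w_n), \label{eq:series}\\
\cK(z,w_1,\dots,w_n,z')&=\f1{(4\pi)^n}\,\f{[zz']}{[zw_1][w_1w_2]\cdots[w_nz']}. \label{eq:kernel}
\end{align}
In the coordinate $e^w$ this is the holomorphic Wilson line \cite{MS,BS} of the operator valued connection $A$.

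\subsection{The exact expression of $D_\gamma(\rho||\sigma)$}

Choose a complex number $a$ and a real number $b$ with
\be
b-a=2\pi\gamma,\qquad |{\rm Re}\,a|\le\theta,\qquad -\theta\le b\le2\pi+\theta .
\ee
This is possible exactly in the range (\ref{eq:window}). For $0\le\gamma\le1$ one can take $a=0$ and $b=2\pi\gamma$. The point $ia$ lies in the source free band, so $H(ia)=e^{-aK}e^{aK_J}$, while $H(ib)=V(b)e^{bK_J}$. Thus
\be
U_\rho(ia,ib)=e^{-aK}\hat\rho^{\gamma}\,V_\rho(b)^{-1},\qquad
U_\sigma(ib,ia)=V_\sigma(b)\,\hat\sigma^{-\gamma}e^{aK}. \label{eq:Us}
\ee
Next define
\be
E_b=V_\rho(b)\,\hat\sigma\,V_\sigma(b)^{-1}=V_\rho(b,0)V_\sigma(0,b-2\pi). \label{eq:Eb}
\ee
This is the forward evolution from $b-2\pi$ to $b$ with the spliced source $J_*$, equal to $J_\sigma$ for $\tau<0$ and to $J_\rho$ for $\tau>0$. The statement also holds for $b<0$ and $b>2\pi$, because the backward segment in (\ref{eq:Eb}) then lies where both sources vanish, and cancels. In the interaction picture,
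\be
E_b=\mathcal{T}e^{-\int_{b-2\pi}^b d\tau B(\tau)}\,\rho_0,\qquad B(\tau)=e^{(\tau-b)K}J_*(\tau)e^{-(\tau-b)K},
\ee
where $\mathcal T$ puts larger $\tau$ to the left. Multiplying (\ref{eq:Us}) and (\ref{eq:Eb}) and taking the trace, we find
\be
\boxed{\;\hat D_\gamma=\tr\big[U_\sigma(ib,ia)\,U_\rho(ia,ib)\,E_b\big].\;} \label{eq:exact}
\ee
The right hand side is a Euclidean path integral on a circle of length $2\pi$, with two Wilson lines inserted at $\tau=b$. Once (\ref{eq:series}) is substituted, it contains no power of an excited density matrix.

\subsection{Convergence and the range of the index}

Formula (\ref{eq:exact}) leads to estimates which depend neither on $K$ nor on the dimension of the Hilbert space.

In appendix \ref{app:conv} we show that the $n$th term of (\ref{eq:series}), for $n\ge2$, has norm at most $C\,|[zz']|\,(M/M_*)^n$, where $C$ is a numerical constant and
\be
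M_*=\f{2\,\Gamma(3/4)^2}{\Gamma(1/4)^2}\simeq0.23 .
\ee
For $M<M_*$ the series converges to $U$. The expansion of (\ref{eq:exact}) then converges to $\hat D_\gamma$ for every $\gamma$ in (\ref{eq:window}).

Finiteness does not require a small source. In appendix \ref{app:bound} we prove that for every $M$ there is a constant $C(M)$ such that
\be
|D_\gamma(\rho||\sigma)|\le C(M) \label{eq:finite}
\ee
throughout (\ref{eq:window}). Appendix \ref{app:sharp} shows that no such bound holds at any real $\gamma$ outside this range, however small $M>0$ is.

\section{Some explicit checks}
\label{sec:checks}

\subsection{First order term}

Let $a$ be real, and let $h(\tau)$ be periodic with mean $\bar h$. Applying (\ref{eq:cauchy}) to $F=\bar hs-i\int_0^\tau(h-\bar h)$ gives
\be
-i\int d^2w\;g(ia,w,ib)\,h(\tau)=\int_a^b h\,d\tau-\gamma\int_0^{2\pi}h\,d\tau . \label{eq:static}
\ee
Use this with $h=\la J_\rho\ra$ and $h=\la J_\sigma\ra$, and add the first order term of $E_b$. The separate dependence on $a$ and $b$ cancels, leaving the expected answer
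\be
\hat D_\gamma^{(1)}=-\int_0^{2\pi}d\tau\,\big(\gamma\la J_\rho\ra+(1-\gamma)\la J_\sigma\ra\big).
\ee

\subsection{Constant sources and imaginary index}

If $J$ does not depend on $\tau$, then $K_J=K+J$ and $H(i\tau)=1$. For $a=0$ and $0\le\gamma\le1$ both Wilson lines equal the identity, and (\ref{eq:exact}) becomes the path integral with a step function source used in \cite{Bernamonti,UgajinJT}.

For real $t$ we have $U(t,0)=e^{itK}e^{-itK_J}$, the Connes cocycle, which corresponds to imaginary $\gamma$. In this case (\ref{eq:kernel}) is, up to conventions, the kernel found by induction in eq.~(2.34) of \cite{BP}. Appendix \ref{app:conv} thus also gives a convergence condition for that series.

\subsection{The series in $\delta\rho$ at negative $\gamma$}

The expansion in \cite{Ugajin} concerns $\sigma=\rho_0$ and $\rho=\rho_0+\delta\rho=\rho_0^{1/2}(1+X)\rho_0^{1/2}$. This corresponds to letting $V(\tau)$ jump by the factor $1+X$ at $\tau=\pi$. With $X(s)=e^{isK}Xe^{-isK}$, equation (\ref{eq:CR}) becomes
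\be
\cD H=i\,\delta(\tau-\pi)\,X(s)\,H(s+i\pi-i0).
\ee
For $-1<\gamma<1$ take $b=-a=\pi\gamma$, so that $E_b=\rho_0$. The same iteration gives
\be
D^{(n)}_\gamma=\f{\sin\pi\gamma}{4\pi}\left(\f{i}{4\pi}\right)^{n-1}\!\int\f{ds_1\cdots ds_n\;\la X(s_1)\cdots X(s_n)\ra}{\cosh\f{s_1+i\pi\gamma}2\,\prod_{k=1}^{n-1}\sinh\f{s_k-s_{k+1}-i0}2\,\cosh\f{s_n-i\pi\gamma}2}. \label{eq:drho}
\ee
The contours are the same for both signs of $\gamma$, so the obstruction at $\gamma<0$, $n\ge3$ is absent.

Convolution with $i/(4\pi\sinh\f{s-i0}2)$ multiplies Fourier transforms by $-(1+e^{-2\pi\omega})^{-1}$ and is a contraction on $L^2$. The two outer factors are square integrable, so the series converges for $\|X\|<1$. If $X$ is a number, Fourier transformation and $t=e^{-2\pi\omega}$ reduce (\ref{eq:drho}) to
\be
(-1)^{n-1}X^n\,\f{\sin\pi\gamma}{\pi}\int_0^\infty\f{t^\gamma\,dt}{(1+t)^{n+1}}=\binom{\gamma}{n}X^n,
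\ee
which checks the normalization at every order.

\section{Expressions of the perturbative terms as time folds}
\label{sec:fold}

The Wilson line (\ref{eq:series}) is not a time ordered exponential, so the usual rules for path integrals do not apply to it directly. We now show that its integrand, at each order, comes from a finite product of ordinary exponentials. We call such a product a time fold.

\subsection{Folding the Wilson line}

Fix distinct points $w_1,\dots,w_n$ and put $A_k=A(w_k)$. Introduce commuting parameters $\epsilon_k$ with $\epsilon_k^2=0$. For $0\le k\le n$ define
\be
\sU_k(z,z')=\sum_{(i_1,\dots,i_m)}(-i)^m\,\cK(z,w_{i_1},\dots,w_{i_m},z')\;\epsilon_{i_1}A_{i_1}\cdots\epsilon_{i_m}A_{i_m}.
\ee
The sum runs over words in distinct letters from $\{1,\dots,k\}$, the empty word contributes $1$, and the endpoints avoid $w_1,\dots,w_k$.

The $n$th order term of $U$ is obtained by taking the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\sU_n$ and applying $\f1{n!}\int\prod_k d^2w_k$. This rule respects products, since the $\binom nm$ ways of distributing the points between two factors turn $1/n!$ into $1/(m!(n-m)!)$. An identity between power series built from $U$ therefore follows from the same identity for all the $\sU_n$.

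We claim that
\begin{align}
\sU_k(z,z')&=\sU_{k-1}(z,w_k)\;e^{-i\epsilon_k\,g(z,w_k,z')A_k}\;\sU_{k-1}(w_k,z'), \label{eq:fold}\\
\sU_k(z,z')&=\sU_k(z,y)\,\sU_k(y,z'). \label{eq:comp}
\end{align}
These are point source versions of the variation and composition laws of holomorphic Wilson lines \cite{BS}.

The proof is by induction. Equation (\ref{eq:comp}) is trivial for $k=0$; assume it for $k-1$. The exponential in (\ref{eq:fold}) has two terms. The term $1$ gives $\sU_{k-1}(z,z')$, the sum over words without the letter $k$. The term linear in $\epsilon_k$ gives the words containing it, because (\ref{eq:g}) and (\ref{eq:kernel}) imply
\be
\cK(z,\mathbf w,w_k,\mathbf w',z')=\cK(z,\mathbf w,w_k)\;g(z,w_k,z')\;\cK(w_k,\mathbf w',z')
\ee
for any two lists $\mathbf w,\mathbf w'$. This proves (\ref{eq:fold}). Now insert (\ref{eq:fold}) in both factors on the right of (\ref{eq:comp}). In the middle we find $\sU_{k-1}(w_k,y)\sU_{k-1}(y,w_k)=\sU_{k-1}(w_k,w_k)=1$. The two exponentials then combine by $g(z,w,y)+g(y,w,z')=g(z,w,z')$, which completes the induction.

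Iterating (\ref{eq:fold}) down to $\sU_0=1$ gives the time fold
\be
\sU_n(z,z')=e^{-it_mA_{k_m}}\cdots e^{-it_1A_{k_1}},\qquad m=2^n-1, \label{eq:product}
\ee
where each $t_j$ is $\epsilon_{k_j}$ times a value of $g$. The proof used no property of the $A_k$. So (\ref{eq:product}) holds in every associative algebra, with the same $k_j$ and $t_j$. We will use it once for CFT operators and once for vector fields on the bulk phase space.

\subsection{Cancellation of the disconnected terms}

Connected correlators are defined recursively by
\be
\la X_1\cdots X_m\ra=\sum_{\rm partitions}\ \prod_{{\rm blocks}\ I}\la X_I\ra_c ,
\ee
where the operators in each block keep their order. We extend $\la\cdots\ra_c$ linearly to formal sums of words, and assign zero to the empty word. If $t_j^2=0$ for all $j$, the definition is equivalent to
\be
\la e^{t_1X_1}\cdots e^{t_mX_m}\ra=\exp\,\la e^{t_1X_1}\cdots e^{t_mX_m}\ra_c ,
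\ee
since only products of disjoint blocks survive on the right. This identity remains true when each $t_j$ is replaced by a multiple of some $\epsilon_k$.

Now use point sources in all three factors of (\ref{eq:exact}). The Euclidean factor is then a product of exponentials, and by (\ref{eq:product}) so are the two Wilson lines. We conclude that, order by order in the sources,
\be
\boxed{\;\log\hat D_\gamma=\Big\la U_\sigma(ib,ia)\,U_\rho(ia,ib)\,\mathcal Te^{-\int_{b-2\pi}^bd\tau B(\tau)}\Big\ra_c\;} \label{eq:conn}
\ee
where the right hand side is expanded in words in the letters $A$ and $B$.

\section{Applications to conformal field theory}
\label{sec:cft}

For a ball in a $d$ dimensional CFT, the vacuum density matrix $\rho_0$ is the thermal state on $H^{d-1}$ at inverse temperature $2\pi$ \cite{CHM}. A Euclidean path integral state has
\be
J(\tau)=\int_{H^{d-1}}dx\,\lambda(\tau,x)\cO(x),\qquad A(w)=\int_{H^{d-1}}dx\,\lambda(\tau,x)\cO(s,x),
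\ee
with $\lambda(-\tau,x)=\lambda(\tau,x)^*$ and a sum over operators understood. The angle $\theta$ measures how far the sources stay from the ball.

Each term of (\ref{eq:conn}) is then an integral of a connected vacuum correlator on $S^1\times H^{d-1}$. The simplest case is $\sigma=\rho_0$ with real $|\gamma|\le\theta/\pi$. Taking $b=-a=\pi\gamma$ removes the Euclidean insertions, and
\begin{align}
\log\hat D_\gamma=i\sin\pi\gamma\sum_{n\ge1}&\left(\f{-i}{4\pi}\right)^n\int\prod_{k=1}^n d^2w_k\,dx_k\,\lambda(\tau_k,x_k)\nonumber\\
&\times\f{\la\cO(s_1,x_1)\cdots\cO(s_n,x_n)\ra_c}{\sinh\f{w_1+i\pi\gamma}2\,\prod_{k=1}^{n-1}\sinh\f{w_k-w_{k+1}}2\,\sinh\f{w_n-i\pi\gamma}2}.
\end{align}

Local operators are unbounded, so the norm estimates do not apply to them. As in \cite{Ugajin,BP}, we pass to the continuum term by term, by inserting the CFT correlators in the expansion. From now on, an identity to all orders means an identity between the coefficients of $\lambda(\tau_1,x_1)\cdots\lambda(\tau_n,x_n)$, at angles which differ from each other and from those of $ia$ and $ib$.

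These coefficients are well defined. The operators $B$ stand to the right of the Lorentzian operators $A$, at decreasing Euclidean times in $(-2\pi,0)$, so the correlator is correctly ordered. The kernel is smooth in the real times. Together with its derivatives it is $O(e^{-\ell/2})$, where
\be
\ell=|s_1|+|s_1-s_2|+\cdots+|s_{n-1}-s_n|+|s_n| \label{eq:ell}
\ee
and $s_1,\dots,s_n$ are the times of all the operators $A$ in order. It is thus a test function for the Wightman distribution. At coincident angles one meets the contact terms of conformal perturbation theory, whose renormalization we do not discuss.

\section{Holographic expression of $D_\gamma(\rho||\sigma)$}
\label{sec:holo}

\subsection{Set up}
\label{sec:bulksetup}

Let $\hbar\propto G_N\propto 1/N^2$ count bulk loops. We source single trace operators with classical strength, so that $A(w)=\hat f(w)/\hbar$ and all connected correlators of $A$ and $B$ are of order $1/\hbar$. Equation (\ref{eq:conn}) then contains no higher power of $1/\hbar$, as required for a classical action.

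Let $\Gamma$ be the complexified phase space of source free bulk solutions near pure AdS. We write $\Theta$ for its symplectic potential and $\Omega=d\Theta$ for its symplectic form. A Lorentzian single trace operator $\hat f$ defines a function $f$ on $\Gamma$ through the boundary value of the dual field. Its Hamiltonian vector field is fixed by $\Omega(\,\cdot\,,X_f)=df$.

The trace $\tr[Y E_b]$ is a matrix element of $Y$ between a ket and a bra, each prepared by half of the Euclidean circle. In the bulk these are two Euclidean caps with boundary source $J_*$. We denote their total action by $I_E$, with boundary terms matching the choice of $\Theta$. The caps induce Cauchy data $u_{\rm in}\in\Gamma$ at $\tau=b$ and $u_{\rm out}\in\Gamma$ at $\tau=b-2\pi$. We assume the following.

\medskip
\noindent\textbf{(I) The real time dictionary} \cite{SvR}. For Lorentzian single trace operators $\hat f_j$, order by order in the $t_j$ and in the Euclidean source,
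\be
\lim_{\hbar\to0}\hbar\log\tr\big[e^{-it_m\hat f_m/\hbar}\cdots e^{-it_1\hat f_1/\hbar}E_b\big]
=-I_E+i\sum_{j=1}^m\int_0^{t_j}dt\,\big(\Theta(\dot u)-f_j(u)\big). \label{eq:dict}
\ee
The path $u$ starts at $u_{\rm in}$, follows $X_{f_1},\dots,X_{f_m}$ for times $t_1,\dots,t_m$, and ends at $u_{\rm out}$. The right hand side is evaluated on the unique perturbative solution of this gluing problem. This is the Hamiltonian form of the rule that correlators on a folded contour are given by tree level Witten diagrams.

\medskip
\noindent\textbf{(II) A growth bound.} For each connected correlator in (\ref{eq:conn}) there are constants $C$ and $\kappa<1/2$, independent of $\hbar$, such that
\be
\hbar\,|\la A\cdots A\,B\cdots B\ra_c|\le Ce^{\kappa\ell}.
\ee
Here the real times are smeared over unit intervals, and $C$ is controlled by finitely many derivatives of the smearing function.

\medskip
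Assumption (II) is used only to take the large $N$ limit under the time integrals. It leaves room for maximal chaos \cite{MSS}: a four point function at times $(0,s,0,s)$ has $\ell=4s$, so growth like $e^s$ corresponds to $\kappa=1/4$. Neither assumption refers to a fractional power of an excited state.

\subsection{The bulk formula}

Multiply $f(w)$ by a smooth cutoff $\eta(s/\Lambda)$, where $\eta$ has compact support and equals one near zero. To each state associate a bounded map $u(w)$ from the cylinder to $\Gamma$, obeying
\be
(\p_s+i\p_\tau)\,u=X_{f(w)}(u), \label{eq:eom}
\ee
and the action
\be
S[u]=\int d^2w\;g(ia,w,ib)\,\Big(\Theta(\cD u)-f(w;u)\Big). \label{eq:action}
\ee
The two maps $u_\rho,u_\sigma$ are joined to each other and to the Euclidean caps at the marked points,
\be
u_\rho(ib)=u_{\rm in},\qquad u_\rho(ia)=u_\sigma(ia),\qquad u_\sigma(ib)=u_{\rm out}. \label{eq:glue}
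\ee
Our main result is that this problem has a unique perturbative solution, and that to all orders in both sources, for $\gamma$ in (\ref{eq:window}),
\be
\boxed{\;\lim_{\hbar\to0}\hbar\log\tr\hat\rho^\gamma\hat\sigma^{1-\gamma}=\lim_{\Lambda\to\infty}\Big(-I_E+iS_\rho[u_\rho]-iS_\sigma[u_\sigma]\Big).\;} \label{eq:bulk}
\ee

The right hand side is a stationary value. Using $\delta(\Theta(\cD u))=\cD(\Theta(\delta u))+\Omega(\delta u,\cD u)$ and (\ref{eq:cauchy}), we have
\be
\delta S=\Theta(\delta u)\big|_{ia}-\Theta(\delta u)\big|_{ib}+\int d^2w\;g\;\Omega\big(\delta u,\cD u-X_f\big).
\ee
The integral vanishes by (\ref{eq:eom}). The other terms are those of an ordinary Lorentzian segment. By (\ref{eq:glue}) they cancel between the two cylinders and against the variation of $I_E$.

\subsection{Derivation}

We first keep track of the action by adding a coordinate $y\in\mathbb C$ to $\Gamma$, and lift the Hamiltonian vector fields to
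\be
\tilde X_f=X_f+\big(\Theta(X_f)-f\big)\p_y .
\ee
The flows of $\tilde X_{f_1},\dots,\tilde X_{f_m}$ in (\ref{eq:dict}) compose to a map
\be
\tilde\Phi(u,y)=\big(\Phi(u),\,y+S(u)\big),
\ee
where $S(u)$ is the Lorentzian action of the path starting at $u$. The right hand side of (\ref{eq:dict}) depends on the fold only through this map: one solves $u_{\rm out}=\Phi(u_{\rm in})$ and evaluates $-I_E+iS(u_{\rm in})$. Call the result $\mathcal B[\tilde\Phi]$. At each order one inverts the same linear problem, that of the vacuum with $\Phi={\rm id}$. So $\mathcal B$ is defined for any such map which is the identity at zeroth order, and each order of $\mathcal B$ is a fixed polynomial expression in the Taylor coefficients of $\tilde\Phi$.

The cylinder defines a map of the same kind. By (\ref{eq:cauchy}), a bounded map solves (\ref{eq:eom}) if and only if, in coordinates on $\Gamma$,
\be
u(z)=u(z')+\int d^2w\;g(z,w,z')\,X_{f(w)}(u(w)).
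\ee
Iteration gives exactly one perturbative solution for each $u(z')$. Set
\be
y(z)=y(z')+\int d^2w\;g(z,w,z')\big(\Theta(\cD u)-f(w;u)\big).
\ee
Then $\tilde u=(u,y)$ obeys $\cD\tilde u=\tilde X_{f(w)}(\tilde u)$. Let $\tilde\Psi(z,z')$ be the map from $\tilde u(z')$ to $\tilde u(z)$. Since $g(ib,w,ia)=-g(ia,w,ib)$, the bracket in (\ref{eq:bulk}) is
\be
\mathcal B\big[\tilde\Psi_\sigma(ib,ia)\circ\tilde\Psi_\rho(ia,ib)\big]. \label{eq:Bpsi}
\ee
This also shows that the problem (\ref{eq:eom}), (\ref{eq:glue}) has a unique perturbative solution.

We now identify $\tilde\Psi$ with a time fold. A holomorphic function $F$ on $\Gamma\times\mathbb C$ satisfies $\cD F(\tilde u(w))=(\tilde X_{f(w)}F)(\tilde u(w))$. Apply (\ref{eq:cauchy}) to $F$, then to $\tilde X_{f(w_1)}F$ at fixed $w_1$, and so on. This gives
\be
F\circ\tilde\Psi(z,z')=\sum_{n\ge0}\int\prod_{k=1}^nd^2w_k\;\cK(z,w_1,\dots,w_n,z')\;\tilde X_{f(w_n)}\cdots\tilde X_{f(w_1)}F .
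\ee
It is the series (\ref{eq:series}), with $-iA$ replaced by $\tilde X_f$ and the order of products reversed. For point sources, with $f_k=f(w_k)$, identity (\ref{eq:product}) turns it into
\be
e^{t_1\tilde X_{f_{k_1}}}\cdots e^{t_m\tilde X_{f_{k_m}}}F=F\circ\tilde\Phi_m\circ\cdots\circ\tilde\Phi_1, \label{eq:classfold}
\ee
where $\tilde\Phi_j$ is the flow of $\tilde X_{f_{k_j}}$ for time $t_j$.

Thus, for point sources, the operator $U_\sigma U_\rho$ in (\ref{eq:exact}) is a time fold, and $\tilde\Psi_\sigma\circ\tilde\Psi_\rho$ is the classical map of that same fold. Because $\epsilon_k^2=0$, no insertion occurs twice in any term. Assumption (I) now says that $\lim\hbar\log\tr[U_\sigma U_\rho E_b]$ equals (\ref{eq:Bpsi}). Taking the coefficient of $\epsilon_1\cdots\epsilon_n$ and integrating over the points gives the same equality at each order for the actual sources, at fixed $\Lambda$.

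It remains to remove the cutoff. The argument for (\ref{eq:conn}) also applies at finite $\Lambda$, so each coefficient of $\hbar\log\tr[U_\sigma U_\rho E_b]$ is an integral of connected correlators against a kernel of size $e^{-\ell/2}$. Divide the time integrals into unit cells by a smooth partition of unity. By (II) each cell contributes $O(e^{-(1/2-\kappa)\ell})$, uniformly in $\hbar$ and in $\Lambda\ge1$. The limit $\Lambda\to\infty$ is therefore uniform in $\hbar$ and commutes with $\hbar\to0$. This proves (\ref{eq:bulk}).

\subsection{Local form for a bulk scalar}

The derivation applies to any bulk fields for which (I) and (II) hold, including the metric. To make the result explicit we now take real $\gamma$, $\sigma=\rho_0$, and a scalar with potential $W(\phi)$ on the fixed background
\be
-(r^2-1)dt^2+\f{dr^2}{r^2-1}+r^2dH_{d-1}^2 .
\ee
We set $\hbar=1$ and keep tree level terms. The map $u_\sigma$ is constant. The flows do not act on the complementary wedge, so the caps join into one Euclidean solution on $b-2\pi<\tau<b$. We regulate the wedge to finitely many modes of nonzero frequency. Perturbative solutions then grow at most polynomially in $s$, and we may set $\Lambda=\infty$.

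Let $\phi(s,\tau;r,x)$ be the value of the solution $u_\rho(w)$ at Killing time $t=s$. This change of variables adds the source free evolution to the right hand side of (\ref{eq:eom}). We get Hamilton's equations with source $\lambda(\tau,x)$ and with $\p_t$ replaced by $\cD$. Eliminating the momentum,
\be
-\f{(\p_s+i\p_\tau)^2\phi}{r^2-1}+\f1{r^{d-1}}\p_r\big(r^{d-1}(r^2-1)\p_r\phi\big)+\f{\nabla_H^2\phi}{r^2}=W'(\phi). \label{eq:pde}
\ee
This is a local equation in $d+2$ dimensions. Its $s$ independent solution is the usual Euclidean solution dual to $\rho$. The action becomes
\be
S=\int d^2w\;g(ia,w,ib)\;L\big(\phi,\cD\phi;\lambda(\tau)\big),
\ee
where $L(\phi,\p_t\phi;\lambda)$ is the Lorentzian Lagrangian. Indeed, the change of variables adds $\cD G$ to the bracket in (\ref{eq:action}), where $G(w)$ is the source free action of $u_\rho(w)$ between times $0$ and $s$. Since $G$ vanishes at both marked points, it drops out by (\ref{eq:cauchy}).

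\subsubsection{The quadratic term}

At second order the modes decouple. Describe a mode by independent complex amplitudes $\alpha,\bar\alpha$, with $\Theta=i\bar\alpha\,d\alpha$ and Hamiltonian $\omega\bar\alpha\alpha+\bar j(\tau)\alpha+j(\tau)\bar\alpha$. The equations are
\be
\cD\alpha=-i\omega\alpha-ij,\qquad \cD\bar\alpha=i\omega\bar\alpha+i\bar j .
\ee
Let $\alpha_0(\tau),\bar\alpha_0(\tau)$ be the periodic $s$ independent solution. Put $\beta=\alpha_0(0)$, so that $\bar\alpha_0(0)=\beta^*$ by reflection. On the cylinder and in the Euclidean region the solutions are
\be
\alpha(w)=\alpha_0(\tau)+c\,e^{-\omega(b+is)},\qquad
\alpha_E(\tau)=c\,e^{-\omega\tau}+\begin{cases}\alpha_0(\tau),&\tau>0,\\ \beta e^{-\omega\tau},&\tau<0.\end{cases}
\ee
They agree at $w=ib$. The remaining condition $\alpha(ia)=\alpha_E(b-2\pi)$ fixes
\be
c=-\beta\,\f{1-e^{-2\pi\omega(1-\gamma)}}{1-e^{-2\pi\omega}}. \label{eq:c}
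\ee
The solution for $\bar\alpha$ has the same form with $\omega\to-\omega$.

In first order form, the terms of the action containing $\bar\alpha$ vanish on shell. What remains is
\be
\log\hat D_\gamma=-\int_0^b d\tau\,\bar j\alpha_E-i\int d^2w\;g\,\bar j\alpha .
\ee
By (\ref{eq:static}), the terms with $\alpha_0$ add up to $-\gamma\int_0^{2\pi}\bar j\alpha_0\,d\tau=\gamma\log Z$. The terms with $c$ are total derivatives, since $\p_\tau(\bar\alpha_0e^{-\omega\tau})=\bar je^{-\omega\tau}$ and $\cD(\bar\alpha_0e^{-i\omega s})=i\bar je^{-i\omega s}$. They add up to $c\beta^*(1-e^{-2\pi\omega\gamma})$. Hence
\be
(\log D_\gamma)^{(2)}=-2\sum_{\rm modes}|\beta|^2\,\f{\sinh(\pi\omega\gamma)\,\sinh(\pi\omega(1-\gamma))}{\sinh\pi\omega},
\ee
the standard answer for displaced thermal oscillators.

Let $\psi(\tau)$ be the source free field with amplitudes $\beta e^{-\omega\tau}$ and $\beta^*e^{\omega\tau}$. It is the Euclidean rotation of the linearized expectation value of $\phi$. For $|\gamma|\le\theta/\pi$ we find
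\be
D^{(2)}_{-\gamma}-D^{(2)}_{\gamma}=2\sum_{\rm modes}|\beta|^2\sinh2\pi\omega\gamma=i\,\Omega\big(\psi(0),\psi(2\pi\gamma)\big).
\ee
Up to normalization conventions, this is the holographic formula for $Y_\gamma$ in \cite{Ugajin}.

\subsubsection{The cubic term}

Now include a cubic coupling $\mu$, which adds $\cV(\phi)=\f{\mu}{3!}\int dr\,dx\,r^{d-1}\phi^3$ to the Hamiltonian. Take $0<\gamma<1$, $a=0$ and $b=2\pi\gamma$. Write $\psi(\tau)=\sum_\omega\psi_\omega e^{-\omega\tau}$, summing over both signs of $\omega$, and define
\be
\chi(\tau)=-\sum_\omega\f{1-e^{-2\pi\omega(1-\gamma)}}{1-e^{-2\pi\omega}}\,\psi_\omega\,e^{-\omega\tau}.
\ee
Let $\phi_0(\tau)$ be the linearized periodic Euclidean solution. By (\ref{eq:c}), the free solution is $\psi+\chi$ for $b-2\pi<\tau<0$, it is $\phi_0+\chi$ for $0<\tau<b$, and it is $\phi_0(\tau)+\chi(b+is)$ on the cylinder.

Since the action is stationary, its cubic term is the interaction evaluated on this solution. We subtract $\gamma\log Z$ using (\ref{eq:static}) with $h=\cV(\phi_0)$, and obtain
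\begin{align}
(\log D_\gamma)^{(3)}=&-\int_{b-2\pi}^0d\tau\,\cV(\psi+\chi)-\int_0^bd\tau\,\big[\cV(\phi_0+\chi)-\cV(\phi_0)\big]\nonumber\\
&+\f{\sin\pi\gamma}{4\pi}\int d^2w\;\f{\cV\big(\phi_0(\tau)+\chi(b+is)\big)-\cV\big(\phi_0(\tau)\big)}{\sinh\f w2\,\sinh\f{w-2\pi i\gamma}2}.
\end{align}
Higher orders follow by iterating (\ref{eq:pde}).

\subsubsection{The relative entropy limit}

There is also a check at the nonlinear level. Take $a=0$ and $b=2\pi\gamma$. At $\gamma=1$ the marked points coincide, and the solution is the full periodic Euclidean solution $u_0(\tau)$, both in the Euclidean region and on the cylinder.

By stationarity, the term linear in $1-\gamma$ can be computed on a nearby configuration obeying (\ref{eq:glue}). Keep $u_0(\tau)$ on the cylinder and on $0<\tau<b$, and fill the short interval $b-2\pi<\tau<0$ with the constant phase space data $u_0(0)$. By (\ref{eq:static}), applied to the Euclidean Lagrangian, the first two pieces give $\gamma\log Z$. The third gives $-2\pi(1-\gamma)\mathcal E$, where $\mathcal E$ is the Killing energy of $u_0(0)$ including all interactions. Therefore
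\be
S(\rho||\rho_0)=\p_\gamma\log D_\gamma\big|_{\gamma=1}=2\pi\mathcal E ,
\ee
in agreement with \cite{JLMS,Positive} for a field on a fixed background.

\section{Conclusions}

We have expressed the R\'enyi relative divergence between two Euclidean path integral states through holomorphic Wilson lines, and used this to derive its bulk dual to all orders in the sources. The fractional power of a density matrix is represented in the bulk by one extra dimension, modular time, along which the fields obey a Cauchy--Riemann version of their equations of motion. The symplectic formula of \cite{Ugajin} follows from the quadratic part of the resulting action.

The bulk formula is a statement about Taylor coefficients at leading order in $1/N$, under assumptions (I) and (II). We have not shown that this classical series converges, or that the perturbative solution dominates at finite source. The estimates of section \ref{sec:new} do not settle these questions, because $M$ grows with $N$ for classical sources. JT gravity, where the case of constant sources has been solved \cite{UgajinJT}, would be a good place to study them.

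It would also be interesting to treat the sandwiched divergence at non-integer index. It involves two successive fractional powers, which suggests applying the construction of section \ref{sec:new} twice.

\appendix

\section{Convergence of the series}
\label{app:conv}

Let $k(w)=1/(4\pi|\sinh\f w2|)$. This function belongs to $L^p$ of the cylinder for $1\le p<2$. With $\zeta=e^w$, the complex beta integral gives
\be
\|k\|_1=\f1{2\pi}\int_{\mathbb C}d^2\zeta\;|\zeta|^{-3/2}|1-\zeta|^{-1}=\f{\Gamma(1/4)^2}{2\,\Gamma(3/4)^2}=\f1{M_*}.
\ee
The integral of $|\cK|$ is a convolution of $n+1$ copies of $k$. Young's inequality gives $\|k*k*k\|_\infty\le\|k\|_{3/2}^3$, so for $n\ge2$
\be
\int\prod_{j=1}^nd^2w_j\,|\cK|=4\pi\,|[zz']|\;k^{*(n+1)}(z-z')\le4\pi\,|[zz']|\;\|k\|_{3/2}^3\,M_*^{2-n}.
\ee
Together with $\|A\|\le M$, this is the bound stated in section \ref{sec:new}. The remainder after $n$ iterations of (\ref{eq:inteq}) obeys the same bound times the finite number $\sup_w\|U(w,z')\|$. It tends to zero for $M<M_*$.

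Each term of the Dyson series for $E_b$ is an integral of $e^{-t_0K}J_*e^{-t_1K}\cdots J_*e^{-t_nK}$, with $t_j\ge0$ and $\sum t_j=2\pi$. H\"older's inequality with exponents $2\pi/t_j$ bounds the trace norm of this product by $M^n$. The $n$th term therefore has trace norm at most $(2\pi M)^n/n!$. It follows that the product of the three series in (\ref{eq:exact}) converges absolutely for $M<M_*$. For every $M$ we also get
\be
\|E_b\|_1\le e^{2\pi M},\qquad Z\le e^{2\pi M}. \label{eq:Ebound}
\ee

\section{The bound for sources of arbitrary strength}
\label{app:bound}

We use the logarithmic convexity method of Agmon and Nirenberg \cite{AN}; see also \cite{EKPV}. Suppose that a nonvanishing vector $F(\tau)$ obeys $F'=(Q+R(\tau))F$, with $Q$ symmetric and independent of $\tau$, and $\|R\|\le M$. Put $\nu=\la F,QF\ra/\|F\|^2$. Then
\be
\big|(\log\|F\|)'-\nu\big|\le M,\qquad
\nu'=2\,\f{\|(Q-\nu)F\|^2+{\rm Re}\la(Q-\nu)F,RF\ra}{\|F\|^2}\ge-\f{M^2}2. \label{eq:freq}
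\ee
So $\log\|F\|$ is the sum of a function with second derivative at least $-M^2/2$ and a function with Lipschitz constant $M$. On $[0,2\pi]$ these exceed their linear interpolations by at most $\pi^2M^2/4$ and $\pi M$. Hence
\be
\|F(\tau)\|\le q\,\max\big(\|F(0)\|,\|F(2\pi)\|\big),\qquad q=e^{\pi M+\pi^2M^2/4}. \label{eq:convex}
\ee

First take $F=V(\tau)v$, where $v$ is a unit eigenvector of $K$ with eigenvalue $E$. Then $Q=-K$ and $\nu(0)=-E$, and integrating (\ref{eq:freq}) gives $\|V(\pi)v\|\ge e^{-\pi E}/q$. Summing the squares over an eigenbasis,
\be
Z\ge q^{-2}. \label{eq:Zlow}
\ee

Next let $v$ be any unit vector, and regard $F(\tau)=H(w)v/\cosh(w/8)$ as a vector valued function of $s$ in $L^2(\mathbb R)$. It is a Schwartz function for $0\le\tau\le2\pi$. By (\ref{eq:CR}) it obeys the equation above with $Q=i\p_s$ and $R=-A$. At $\tau=0$ and $\tau=2\pi$ the operator $H$ is unitary, so (\ref{eq:convex}) gives
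\be
\int d^2w\;e^{-|s|/4}\,\|H(w)v\|^2\le Cq^2, \label{eq:L2}
\ee
where $C$ denotes a numerical constant.

To make this pointwise, let $p=\sup_w\|H(w)\|=\sup_\tau\|H(i\tau)\|$, which is finite in the cutoff theory. Since $H(0)=1$, equation (\ref{eq:inteq}) reads
\be
H(i\tau')v=v-i\int d^2w\;g(i\tau',w,0)A(w)H(w)v .
\ee
Discs of radius $\delta<1$ around the two poles of $g$ contribute at most $C\delta Mp$. Outside them, $e^{|s|/8}g$ is square integrable uniformly in $\tau'$. By (\ref{eq:L2}) and the Cauchy--Schwarz inequality, that region contributes at most $C_\delta Mq$. Thus
\be
p\le1+C\delta Mp+C_\delta Mq .
\ee
Choosing $\delta$ with $C\delta M\le1/2$ gives $p\le p(M)$ for a function of $M$ alone. The same bound holds for $H^{-1}$, because $H(i\tau)^{-1}=H(-i\tau)^\dagger$.

Each Wilson line therefore has norm at most $p(M)^2$. From (\ref{eq:exact}) and (\ref{eq:Ebound}) we get $|\hat D_\gamma|\le p(M)^4e^{2\pi M}$. The bounds (\ref{eq:Ebound}) and (\ref{eq:Zlow}) on $Z$, with $-1\le{\rm Re}\,\gamma\le2$, then give (\ref{eq:finite}).

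\section{Optimality of the range of $\gamma$}
\label{app:sharp}

Take a two level system with $K={\rm diag}(0,\omega)$, up to the normalizing constant, and $\sigma=\rho_0$. Let $J_\rho=M\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\equiv J_0$ for $\theta<\tau<2\pi-\theta$, and zero on the rest of the circle. Then
\be
\hat\rho=e^{-\theta K}\,e^{-2(\pi-\theta)(K+J_0)}\,e^{-\theta K}.
\ee
As $\omega\to\infty$ at fixed $M>0$, the diagonal entries tend to $1$ and $0$, and the off diagonal entry is asymptotic to $-(M/\omega)e^{-\theta\omega}$. Since $\det\hat\rho=\det\rho_0$, the eigenvalues of both $\rho$ and $\rho_0$ are asymptotic to $1$ and $e^{-2\pi\omega}$. The squared overlap between the dominant eigenvector of one state and the other eigenvector of the second is asymptotic to $(M/\omega)^2e^{-2\theta\omega}$.

For real $\gamma$, $D_\gamma$ is a sum of four nonnegative terms, one for each pair of eigenvectors. Keeping the two mixed terms,
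\be
D_\gamma(\rho||\rho_0)\ge(1+o(1))\,\f{M^2}{\omega^2}\,e^{-2\theta\omega}\left(e^{2\pi(\gamma-1)\omega}+e^{-2\pi\gamma\omega}\right).
\ee
This diverges if $\gamma>1+\theta/\pi$ or $\gamma<-\theta/\pi$.

\end{document}
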